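# A determinant proof of the characteristic 3 counterexamples to the Zassenhaus conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde, Moens and Páez-Guillán proved that the simple Lie algebras $H(2;(1,n))^{(2)}$ in characteristic 3 have non-solvable outer derivation algebras. We give a short proof. Differentiating one coefficient of a Hamiltonian turns the algebra into a sum of a space of vector fields and a space of column vectors, where the bracket of two columns is their determinant. Traceless $2\times2$ matrices then act as outer derivations. The same description gives an elementary determination of the whole outer derivation algebra for $n\ge2$. Both proofs start from the definition of the algebra.

## 1. Introduction

For a Lie algebra $\mathfrak g$, write $\operatorname{Out}\mathfrak g=\operatorname{Der}\mathfrak g/\operatorname{ad}\mathfrak g$. Zassenhaus [Z] conjectured that $\operatorname{Out}\mathfrak g$ is solvable whenever $\mathfrak g$ is a finite-dimensional simple Lie algebra of prime characteristic $p$. This holds over algebraically closed fields when $p>3$. It fails for $\mathfrak{psl}_3$ when $p=3$, and for a 26-dimensional ideal of $\mathfrak f_4$ when $p=2$. See [BM] for these results and their history.

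Throughout, $\mathbb F$ is an arbitrary field of characteristic 3, and $\mathfrak g=H(2;(1,n))^{(2)}$ is the Hamiltonian algebra whose definition is recalled in Section 2. Burde, Moens and Páez-Guillán proved the following two theorems. The first is their main result.

**Theorem A** ([BMP, Theorem 3.4]). *For every $n\ge1$, the simple Lie algebra $\mathfrak g$, of dimension $3^{n+1}-2$, has a non-solvable outer derivation algebra. Indeed, $\mathfrak{sl}_2(\mathbb F)$ embeds in $\operatorname{Out}\mathfrak g$.*

**Theorem B** ([BMP, Theorem 3.5]). *For every $n\ge2$,*
$$\operatorname{Out}\mathfrak g\cong(\mathfrak{sl}_2(\mathbb F)\ltimes V)\oplus\mathbb F^{\,n-1},$$
*where $V=\mathbb F^2$ is the natural module.*

**Previous proofs.** The simplest earlier proofs that I know are those of [BMP].

For Theorem A, the authors define three operators on a monomial basis and verify the derivation property using binomial structure constants. They show that the span of these operators contains no nonzero inner derivation by comparing its matrices with the matrix of a general inner derivation. For $n=1$ they quote the known result on $\mathfrak{psl}_3$.

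For Theorem B, they also quote the determination of $\operatorname{Der}\mathfrak g$ in Strade's book [St, Theorem 7.1.2]. That theorem already includes an exceptional derivation in this case, and it supplies the upper bound on $\operatorname{Out}\mathfrak g$.

**What is new.** The contribution of this paper is the proofs. One change of coordinates puts the bracket of $\mathfrak g$ in the form (1) below, and this has three consequences.

- The derivation property becomes the fact that traceless matrices preserve the determinant infinitesimally. No structure constants are needed.
- Non-innerness is checked on two elements, by the same argument for all $n\ge1$.
- Theorem B follows from a short induction, which replaces the appeal to Strade's theorem.

The ingredients of (1) have precedents. The action $u\mapsto(fu)'$ of vector fields, and the pairing back into vector fields using a symplectic plane, occur in the construction of the Frank algebras by Skryabin [Sk]; see also [St, §4.4]. Smet [Sm] gives the analogous description of a contact Lie superalgebra. I have not seen this description applied to the Zassenhaus conjecture. No result from the references is used in the proofs below.

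## 2. Proof of Theorem A

### The definition

Put $q=3^n$. The divided power algebra $\mathcal O=\mathcal O(1;n)$ has basis $y^{(i)}$ for $0\le i<q$. Its product and derivative are
$$y^{(i)}y^{(j)}=\binom{i+j}{i}y^{(i+j)},\qquad (y^{(i)})'=y^{(i-1)},$$
where terms with exponent out of range are zero. Write $1=y^{(0)}$ and $y=y^{(1)}$. Differentiation has kernel $\mathbb F$ and image
$$\mathcal O'=\operatorname{span}\{y^{(i)}:0\le i\le q-2\}.$$

The algebra $\mathcal O(2;(1,n))=\mathcal O[x]/(x^3)$ carries the Poisson bracket $\{P,Q\}=P_xQ_y-P_yQ_x$. By definition, $\mathfrak g$ is spanned by the vector fields $D_H(P)=P_x\partial_y-P_y\partial_x$, where $P$ runs over the monomials other than $1$ and $x^2y^{(q-1)}$. The map $D_H$ is a Lie homomorphism with kernel $\mathbb F$. Thus
$$\mathfrak g=\{a+xf+x^2b:\ a,f\in\mathcal O,\ b\in\mathcal O'\}/\mathbb F$$
with the Poisson bracket, and $\dim\mathfrak g=3q-2$.

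### The change of coordinates

Let $W=\{f\partial:f\in\mathcal O\}$, and let $M=\mathcal O'\otimes V$ be the space of columns with two entries in $\mathcal O'$. Since $a\mapsto a'$ identifies $\mathcal O/\mathbb F$ with $\mathcal O'$, the map
$$a+xf+x^2b\ \longmapsto\ f\partial+\begin{pmatrix}a'\\ b\end{pmatrix}$$
identifies $\mathfrak g$ with $W\oplus M$ as a vector space. Using $x^3=0$ and $-2=1$, we compute
$$
\begin{aligned}
\{xf,xg\}&=x(fg'-f'g),\\
\{xf,a\}&=fa',\\
\{xf,x^2b\}&=x^2(fb'-2f'b)=x^2(fb)',\\
\{a+x^2b,\ c+x^2d\}&=2x(bc'-a'd)=x(a'd-bc').
\end{aligned}
$$
In the new coordinates, for $f,g\in\mathcal O$ and $u,v\in M$, these formulas read
$$
[f\partial,g\partial]=(fg'-f'g)\partial,\qquad [f\partial,u]=(fu)',\qquad [u,v]=\det(u,v)\,\partial. \tag{1}
$$

### The outer derivations

For $A\in\mathfrak{sl}_2(\mathbb F)$, define
$$D_A(f\partial+u)=Au.$$
By (1), this is a derivation, because $A(fu)'=(fAu)'$ and
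$$\det(Au,v)+\det(u,Av)=\operatorname{tr}(A)\det(u,v)=0.$$
The map $A\mapsto D_A$ is an injective Lie homomorphism, and every $D_A$ kills $W$.

On the other hand, no nonzero inner derivation kills $W$. Indeed, $\operatorname{ad}\partial$ differentiates every coordinate. So an element commuting with $\partial$ has the form $c\partial+v$, with $c\in\mathbb F$ and $v\in V$ a constant column. If it also commutes with $y\partial$, then it is zero, since
$$[y\partial,\ c\partial+v]=-c\partial+v. \tag{2}$$

Hence $\mathfrak{sl}_2(\mathbb F)$ embeds in $\operatorname{Out}\mathfrak g$. As $\mathfrak{sl}_2(\mathbb F)$ is perfect, $\operatorname{Out}\mathfrak g$ is not solvable. $\qquad\square$

### Simplicity

The simplicity of $\mathfrak g$ is classical, and [BMP] takes it as known. It also follows quickly from (1).

Since $\operatorname{ad}\partial$ is nilpotent, a nonzero ideal $I$ contains a nonzero constant element $c\partial+v$. We have $[c\partial+v,w]=\det(v,w)\partial$ for $w\in V$. So $\partial\in I$, whether or not $v=0$. Then $I$ contains, in turn,
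$$V=[\partial,yV],\qquad M=[W,V],\qquad W=[M,M].$$
The last equality holds because $1,y\in\mathcal O'$ and $y\,y^{(q-2)}=-y^{(q-1)}$. Thus $I=\mathfrak g$. $\qquad\square$

## 3. Proof of Theorem B

Let $n\ge2$. We first write down a Lie algebra $\mathfrak d$ containing $\mathfrak g$ as an ideal, with the required quotient. We then show that $\mathfrak d\cong\operatorname{Der}\mathfrak g$.

### The candidate

Allow the columns to have arbitrary entries in $\mathcal O$, and put
$$\widehat{\mathfrak g}=W\oplus(\mathcal O\otimes V)$$
with the bracket (1). This is a Lie algebra, because it is a subalgebra of our model of $H(2;(1,n+1))^{(2)}$. Indeed, $\mathcal O(1;n)$ is a subalgebra of $\mathcal O(1;n+1)$ that is closed under differentiation and contained in $\mathcal O(1;n+1)'$. By (1), we have $[\widehat{\mathfrak g},\widehat{\mathfrak g}]\subseteq\mathfrak g$.

Working in $\widehat{\mathfrak g}$, write
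$$\delta=\operatorname{ad}\partial,\qquad h=y\partial,\qquad K=\ker\delta=\mathbb F\partial\oplus V.$$
In characteristic 3, the cube of a derivation is a derivation. So
$$\mathfrak t=\operatorname{span}\{\delta^{3^i}:1\le i\le n-1\}$$
is an abelian Lie algebra of derivations of $\widehat{\mathfrak g}$, each mapping $\widehat{\mathfrak g}$ into $\mathfrak g$. Applying these $n-1$ powers of $\delta$ to $y^{(q-1)}\partial$ shows that their restrictions to $W$ are linearly independent.

The derivations $D_A$ extend to $\widehat{\mathfrak g}$ by the same formula, and they commute with $\delta$. We can therefore form
$$\mathfrak d=(\mathfrak{sl}_2(\mathbb F)\oplus\mathfrak t)\ltimes\widehat{\mathfrak g},$$
in which $\mathfrak g$ is an ideal. The quotient $\widehat{\mathfrak g}/\mathfrak g$ is abelian and is represented by $y^{(q-1)}V$. On it, $\mathfrak{sl}_2(\mathbb F)$ acts naturally and $\mathfrak t$ acts trivially. Hence
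$$\mathfrak d/\mathfrak g\cong(\mathfrak{sl}_2(\mathbb F)\ltimes V)\oplus\mathbb F^{\,n-1}.$$
It remains to show that the adjoint action $\rho:\mathfrak d\to\operatorname{Der}\mathfrak g$ is bijective.

### Injectivity

Suppose that $D_A+t+\operatorname{ad}z$ vanishes on $\mathfrak g$, where $t\in\mathfrak t$ and $z\in\widehat{\mathfrak g}$. Both $D_A$ and $t$ kill $\partial$ and $h$. So $z$ commutes with $\partial$ and $h$, and (2) gives $z=0$. Restricting to $W$ now gives $t=0$, and then $A=0$.

### Surjectivity

Let $D\in\operatorname{Der}\mathfrak g$. We reduce $D$ to zero by adding elements of $\rho(\mathfrak d)$.

**Step 1: we may assume that $D$ kills $\partial$, $h$ and $V$.**

Applying $D$ to $[\partial,h]=\partial$ gives
$$D\partial+[h,D\partial]=\delta(Dh). \tag{3}$$
Write $D\partial=f\partial+u$. The $W$-component of (3) shows that $yf'\in\mathcal O'$. Since $y(y^{(i)})'=i\,y^{(i)}$ and $q-1\ne0$ in $\mathbb F$, this forces $f\in\mathcal O'$. Thus $D\partial=\delta z$ for some $z\in\widehat{\mathfrak g}$. Adding $\operatorname{ad}z$ to $D$, we obtain $D\partial=0$.

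Now (3) gives $Dh\in K$. By (2), $Dh=[h,z_1]$ for some $z_1\in K$. Adding $\operatorname{ad}z_1$ to $D$, we obtain $Dh=0$ and keep $D\partial=0$.

At this point $D$ commutes with $\delta$ and $\operatorname{ad}h$. It therefore preserves $V$, which by (2) is the $1$-eigenspace of $\operatorname{ad}h$ on $K$. Put $A=D|_V$, and let $e_1,e_2$ be the standard basis of $V$. Applying $D$ to $[e_1,e_2]=\partial$ gives $\operatorname{tr}A=0$. Subtracting $D_A$ completes Step 1.

**Step 2: we may also assume that $D$ kills $W$.**

Suppose that $D(W)\neq0$, and let $k$ be least with $D(y^{(k)}\partial)\ne0$. Then $2\le k\le q-1$. Since $D$ commutes with $\delta$, the minimality of $k$ gives $D(y^{(k)}\partial)\in K$. Write
$$D(y^{(k)}\partial)=c\partial+w,\qquad c\in\mathbb F,\ w\in V.$$
For $v\in V$, applying $D$ to $y^{(j)}v=[y^{(j+1)}\partial,v]$ gives
$$D(y^{(j)}v)=0\quad(0\le j\le k-2),\qquad D(y^{(k-1)}v)=\det(w,v)\,\partial. \tag{4}$$
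In particular, $D(y^{(k-1)}w)=0$.

We claim that $w=0$. If not, choose $v\in V$ with $\det(v,w)=1$.

- Suppose that $k<q-1$. Then $y^{(k)}w\in M$, and $\delta D(y^{(k)}w)=D(y^{(k-1)}w)=0$. Applying $D$ to $y^{(k)}\partial=[v,y^{(k)}w]$ gives $c\partial+w\in[V,K]=\mathbb F\partial$, a contradiction.
- Suppose that $k=q-1$. Then $k>2$ because $n\ge2$, so $D(yv)=0$ by (4). Applying $D$ to $y^{(k)}\partial=-[yv,y^{(k-1)}w]$ gives $c\partial+w=0$, again a contradiction.

So $w=0$ and $c\ne0$. By (4), $D$ kills $y^{(j)}V$ for all $j<k$. Applying $D$ to
$$[y^{(j)}e_1,\ y^{(k-j)}e_2]=\binom kj y^{(k)}\partial\qquad(0<j<k)$$
shows that all these binomial coefficients vanish in $\mathbb F$. Write $k=3^rm$ with $3\nmid m$. The identity $(1+T)^k=(1+T^{3^r})^m$ in $\mathbb F[T]$ gives $\binom{k}{3^r}=m\ne0$ in $\mathbb F$. Hence $k=3^r$.

Since $2\le k<q$, we have $\delta^k\in\mathfrak t$. The derivation $D-c\delta^k$ kills $V$ and all $y^{(j)}\partial$ with $j\le k$. Repeating this reduction finitely many times completes Step 2.

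Now $D$ kills $W$ and $V$. These generate $\mathfrak g$, since $M=[W,V]$, so $D=0$. Thus $\rho$ is an isomorphism. It carries $\mathfrak g$ onto $\operatorname{ad}\mathfrak g$, and so $\operatorname{Out}\mathfrak g\cong\mathfrak d/\mathfrak g$. $\qquad\square$

## 4. Remarks

1. The operators $E,F,H$ of [BMP] are the derivations $D_A$ with $A=-E_{12}$, $-E_{21}$ and $E_{11}-E_{22}$ respectively, where the $E_{ij}$ are matrix units. The signs come from $x^{(2)}=x^2/2=-x^2$. Formula (1) shows that their action comes from a group action: each $S\in\mathrm{SL}_2(\mathbb F)$ gives an automorphism $f\partial+u\mapsto f\partial+Su$ of $\mathfrak g$.

2. The hypothesis $n\ge2$ is used only in the case $k=q-1$ of Step 2. Theorem B does fail for $n=1$, where $\mathfrak g\cong\mathfrak{psl}_3(\mathbb F)$ and $\operatorname{Out}\mathfrak g\cong\mathfrak{psl}_3(\mathbb F)$; see [BM]. The proof of Theorem A covers $n=1$ without using either isomorphism.
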